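\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, xcolor, a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true, citecolor=darkblue, linkcolor=darkblue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\arcs}{\mathcal{A}}
\newcommand{\Fan}{\mathcal{F}_{\equiv}}
\newcommand{\Quot}{\mathsf{Quot}_{\equiv}}
\newcommand{\Cone}{\mathsf{C}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\defn}[1]{\textsl{\color{darkblue}#1}}

\title{Walls and simple congruences of the weak order}
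\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An essential lattice congruence of the weak order has a simple quotientope exactly when each of its minimal contracted arcs is an up arc or a down arc.
We give a short proof of this theorem.
It rests on the observation that, inside any one class, such a congruence obeys the rewriting rule of a permutree congruence.
We also give a short proof of the description, due to E.~Barnard, J.-C.~Novelli and V.~Pilaud, of all faces of these quotientopes by Schr\"oder separating trees.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}
\label{sec:introduction}

N.~Reading showed that a lattice congruence of the weak order on~$\Sym_n$ is determined by the arcs that it contracts~\cite{Rea15}, and that its classes are the maximal cones of a fan~\cite{Rea05}.
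V.~Pilaud and F.~Santos realized this fan by a polytope, the quotientope~\cite{PS19}.
The permutahedron, the associahedra and the cube all arise in this way.
These examples are simple polytopes, but a general quotientope is not.

For an essential congruence, the quotientope is simple if and only if every minimal contracted arc stays on one side of the horizontal axis (Theorem~\ref{thm:main}).
The difficulty is to show that this condition is sufficient, and we know of three earlier proofs.
H.~Hoang and T.~M\"utze gave a combinatorial one~\cite[Sect.~4.4]{HM21}.
L.~Demonet, O.~Iyama, N.~Reading, I.~Reiten and H.~Thomas derived the result from the theory of torsion classes~\cite[Thm.~1.13]{DIRRT23}.
The closest to ours is the elementary proof of E.~Barnard, J.-C.~Novelli and V.~Pilaud~\cite{BNP25}.
They compute the poset whose linear extensions form a given class, using the insertion map of~\cite{Pil19}, which is built on noncrossing arc diagrams and on two ordered families of empty rectangles in a permutation table.
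They then recognize its Hasse diagram as a separating tree, by means of a planar criterion that they establish by induction.

The proof given here never computes this poset.
It has two steps.
First, in the interior of a minimal contracted up (resp.~down) arc, the letter that appears last (resp.~first) is the same for all permutations of a class.
We call these letters the walls of the class.
They alone decide which adjacent letters can be exchanged within the class (Lemma~\ref{lem:walls}).
Second, comparing two words~$v\,pqj\,w$ and~$v\,qpj\,w$ shows that a node~$j$ with two children~$p$ and~$q$ is a wall (Lemma~\ref{lem:twoChildren}).
A cycle in the Hasse diagram would have to cross the wall at its top node, so there is none.
The whole argument is Sections~\ref{subsec:walls} and~\ref{subsec:trees}.
It needs no insertion map, arc diagram, drawing or representation theory, and the separating property follows from it at once.

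Walls come from the Cambrian trees and permutrees, see the work of V.~Pilaud and V.~Pons~\cite{PP18}, where they are prescribed in advance and the same for all classes.
In~\cite{BNP25}, they are read from the Hasse diagram once it has been computed.
Both papers exclude cycles by making them cross a wall, and we borrow this last step.
The simplification comes from finding the walls of a class first, directly from the minimal contracted arcs.

Finally, \cite{BNP25} also determines which separating trees and Schr\"oder separating trees label the vertices and the faces of a given simple quotientope.
In Section~\ref{sec:faces}, we prove these two statements together, without the case analysis of~\cite[Lems.~4.17 \&~4.18]{BNP25}.
The proof of Theorem~\ref{thm:main} does not depend on that section.
No result of~\cite{BNP25, DIRRT23, Pil19, PP18} is used in our proofs.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

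\section{Lattice congruences of the weak order}
\label{sec:congruences}

We write~$[n] := \{1, \dots, n\}$ and~${]i,k[} := \{i+1, \dots, k-1\}$, and we treat permutations as words.
The terms \defn{before}, \defn{after}, \defn{first} and \defn{last} refer to positions in a word.
The term \defn{between} refers to values: $j$ is between~$i$ and~$k$ if~$i < j < k$ or~$k < j < i$.

\subsection{Weak order, arcs, congruences}
\label{subsec:arcs}

Ordered by inclusion of inversion sets, the permutations of~$[n]$ form a lattice, the \defn{weak order}.
Its cover relations are the \defn{swaps}~$v\,ik\,w \leftrightarrow v\,ki\,w$, where~$i,k$ are letters and~$v,w$ are words.
A \defn{congruence} is an equivalence relation~$\equiv$ on~$\Sym_n$ compatible with meets and joins.

An \defn{arc}~$(i,k,A,B)$ consists of two endpoints~$i < k$ in~$[n]$ and a decomposition~${]i,k[} = A \sqcup B$.
One pictures a curve from~$i$ to~$k$ running above~$A$ and below~$B$.
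It is the \defn{up arc}~$u(i,k)$ if~$B = \varnothing$, and the \defn{down arc}~$d(i,k)$ if~$A = \varnothing$.
It is a \defn{subarc} of~$(i',k',A',B')$ when~$i' \le i < k \le k'$, $A \subseteq A'$ and~$B \subseteq B'$.
The \defn{arc of the swap}~$v\,ik\,w \leftrightarrow v\,ki\,w$ has endpoints~$i$ and~$k$, and a letter between them belongs to~$A$ if it appears in~$v$, and to~$B$ if it appears in~$w$.

The following result of N.~Reading attaches arcs to a congruence, and is needed to state Theorem~\ref{thm:main}.
It is recalled in the present form in~\cite[Sect.~3.2]{HM21}.

\begin{theorem}[{\cite[Sect.~4]{Rea15}, \cite[Sect.~10-5]{Rea16}}]
\label{thm:Reading}
For each congruence~$\equiv$, there is a unique set of arcs~$\arcs_\equiv$ such that the two permutations of a swap are congruent if and only if the arc of this swap is not in~$\arcs_\equiv$.
This set is closed under taking subarcs.
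\end{theorem}

The arcs outside~$\arcs_\equiv$, and the corresponding swaps, are called \defn{contracted}.
Thus an arc is contracted if and only if one of its subarcs is a \defn{minimal contracted arc}, that is, a contracted arc with no contracted proper subarc.
The congruence is \defn{essential} if it contracts no arc~$(i,i+1,\varnothing,\varnothing)$.

\subsection{Posets and linear extensions}
\label{subsec:posets}

A class of~$\equiv$ is an interval~$[\sigma,\tau]$ of the weak order, since it is convex and closed under meets and joins.
A permutation lies in~$[\sigma,\tau]$ if and only if it agrees with~$\sigma$ and~$\tau$ on every pair of letters on which these two agree.
Hence the class is the set of linear extensions of a partial order~$\preccurlyeq$ on~$[n]$, called a \defn{$\equiv$-poset}.

The \defn{Hasse diagram} of a poset has an edge~$i \to k$ whenever~$k$ covers~$i$.
Then~$i$ is a \defn{child} of~$k$, and~$k$ is a \defn{parent} of~$i$.
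Paths, cycles and trees are understood in the underlying undirected graph, unless they are said to be directed.
A subset~$Q$ is \defn{convex} if~$a \preccurlyeq b \preccurlyeq c$ and~$a,c \in Q$ imply~$b \in Q$.
For instance, an edge, an incomparable pair, and a node together with two of its children are convex.
We use three standard facts.

\begin{lemma}
\label{lem:extensions}
The following hold in any finite poset.
\begin{enumerate}[(a)]
\item Any two linear extensions are joined by a sequence of swaps through linear extensions.
\item If~$v\,ik\,w$ is a linear extension, then either~$i \to k$, or~$i$ and~$k$ are incomparable. The word~$v\,ki\,w$ is a linear extension exactly in the second case. For a $\equiv$-poset, this swap is therefore contracted if and only if~$i$ and~$k$ are incomparable.
\item If~$z$ is a linear extension of a convex subset~$Q$, then the poset has a linear extension~$vzw$ in which each letter of~$v$ is below an element of~$Q$. Dually, it has one in which each letter of~$w$ is above an element of~$Q$.
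\end{enumerate}
\end{lemma}

\begin{proof}
For~(a), if two linear extensions differ, then the second reverses two adjacent letters of the first. These letters are incomparable, and swapping them removes one disagreement.
Point~(b) is immediate.
For~(c), let~$V$ consist of the elements outside~$Q$ that are below an element of~$Q$.
Both~$V$ and~$V \cup Q$ are lower sets, so we can list~$V$, then~$Q$, then the rest.
\end{proof}

\subsection{Quotient fans and quotientopes}
\label{subsec:fans}

To a partial order~$\preccurlyeq$ on~$[n]$, associate the cone~$\Cone({\preccurlyeq}) := \{x \in \R^n \mid x_i \le x_k \text{ whenever } i \preccurlyeq k\}$, considered modulo the line~$\R(1,\dots,1)$.
It has dimension~$n-1$, and its facets correspond to the edges of the Hasse diagram.
The next result only serves to express Theorem~\ref{thm:main} geometrically.

\begin{theorem}[\cite{Rea05, PS19}]
\label{thm:quotientope}
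The cones of the $\equiv$-posets are the maximal cones of a complete fan, the \defn{quotient fan}~$\Fan$.
It is the normal fan of a polytope, the \defn{quotientope}~$\Quot$, whose graph is the Hasse diagram of the quotient lattice~$\Sym_n/{\equiv}$.
\end{theorem}

\subsection{Simple congruences}
\label{subsec:simple}

We follow the terminology of~\cite{BNP25}.

\begin{definition}
A congruence is \defn{simple} if each of its minimal contracted arcs is an up arc or a down arc.
\end{definition}

Here is the theorem of~\cite{HM21, DIRRT23}, in the form given in~\cite[Thm.~2.19]{BNP25}.

\begin{theorem}
\label{thm:main}
For an essential congruence~$\equiv$ of the weak order on~$\Sym_n$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\equiv$ is simple,
\item every $\equiv$-poset has a tree as its Hasse diagram,
\item the Hasse diagram of~$\Sym_n/{\equiv}$ is a regular graph,
\item the fan~$\Fan$ is simplicial,
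\item the polytope~$\Quot$ is simple.
\end{enumerate}
\end{theorem}

\begin{proof}
In a $\equiv$-poset, $i$ and~$i+1$ are comparable.
Otherwise, Lemma~\ref{lem:extensions}\,(b,\,c) would give a contracted swap of~$i$ and~$i+1$, whereas~$\equiv$ is essential.
The Hasse diagram is thus connected.

(ii) $\Leftrightarrow$ (iii) $\Leftrightarrow$ (iv) $\Leftrightarrow$ (v).
By connectedness, the maximal cones of~$\Fan$ are pointed, so~$\Quot$ has dimension~$n-1$.
The number of edges in the Hasse diagram of a $\equiv$-poset is the number of facets of its cone, and the degree of the corresponding vertex of~$\Quot$.
Each of~(ii), (iv) and~(v) says that this number is always~$n-1$.
So does~(iii), because the poset of the class of the identity is the chain~$1 \to 2 \to \dots \to n$.

(ii) $\Rightarrow$ (i).
We use the same four-cycle as~\cite{BNP25}.
Suppose that~$(i,k,A,B)$ is a minimal contracted arc with~$a \in A$ and~$b \in B$.
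Let~$v$ list~$A \ssm \{a\}$, and let~$w$ list the letters outside~$A \cup \{i,k,b\}$.
Then~$v\,aikb\,w \equiv v\,akib\,w$.
In these two words, the arcs of the swaps of~$ai$, $kb$, $ak$ and~$ib$ are proper subarcs of~$(i,k,A,B)$, so they are not contracted.
By Lemma~\ref{lem:extensions}\,(b), the Hasse diagram contains~$a \to i \to b$ and~$a \to k \to b$, which form a cycle.

(i) $\Rightarrow$ (ii).
The Hasse diagram is connected, and it has no cycle by Proposition~\ref{prop:noCycle} below.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Walls and posets of simple congruences}
\label{sec:vertices}

In this section, we fix a simple essential congruence~$\equiv$ and one of its classes~$X$, with poset~$\preccurlyeq$ and Hasse diagram~$H$.
We find the walls of~$X$ (Section~\ref{subsec:walls}), deduce that~$H$ has no cycle (Section~\ref{subsec:trees}), and note that~$H$ is a separating tree (Section~\ref{subsec:separating}).

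\subsection{The walls of a class}
\label{subsec:walls}

The following lemma is the only place where we use the definition of a simple congruence.

\begin{lemma}
\label{lem:walls}
There are two subsets~$U$ and~$D$ of~$[n]$, called the \defn{up walls} and the \defn{down walls} of~$X$, with the following property.
For any~$v\,ik\,w \in X$, the swap of~$i$ and~$k$ is contracted if and only if some letter between~$i$ and~$k$ is an up wall appearing in~$v$ or a down wall appearing in~$w$.
\end{lemma}

\begin{proof}
Call~${]a,b[}$ an \defn{up} (resp.~\defn{down}) \defn{interval} if~$u(a,b)$ (resp.~$d(a,b)$) is a minimal contracted arc.
These intervals are nonempty since~$\equiv$ is essential.
Since~$\equiv$ is simple, the swap of~$i$ and~$k$ in~$v\,ik\,w$ is contracted if and only if
\begin{equation}
\label{eq:intervals}
\text{between~$i$ and~$k$ lies an up interval contained in~$v$ or a down interval contained in~$w$.}
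\tag{$*$}
\end{equation}

The last letter of an up interval~${]a,b[}$ is the same in all permutations of~$X$.
Indeed, a swap that changes it exchanges the last two letters of~${]a,b[}$.
The arc of such a swap is an up arc with endpoints in~${]a,b[}$, hence a proper subarc of~$u(a,b)$, hence not contracted.
But~$X$ is connected by contracted swaps, by Lemma~\ref{lem:extensions}\,(a).
Symmetrically, the first letter of a down interval is the same throughout~$X$.

Let~$U$ be the set of last letters of up intervals, and~$D$ the set of first letters of down intervals.
If the last letter of an up interval appears in~$v$, then the whole interval is contained in~$v$.
It then avoids~$i$ and~$k$, so it lies between them as soon as its last letter does.
The same holds for down intervals and~$w$.
Thus~\eqref{eq:intervals} is equivalent to the condition of the statement.
\end{proof}

\begin{example}
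Let~$n = 4$ and contract only~$u(1,4)$, so that the only up interval is~$\{2,3\}$.
The class~$\{2314, 2341\}$ has~$U = \{3\}$, and the class~$\{3214, 3241\}$ has~$U = \{2\}$.
The class~$\{3142\}$ also has~$U = \{2\}$, and its swap of~$1$ and~$4$ is not contracted as the wall~$2$ comes too late.
\end{example}

\begin{remark}
The rule of Lemma~\ref{lem:walls} is the rewriting rule of the permutree congruence with up labels~$U$ and down labels~$D$~\cite[Sect.~2.3]{PP18}.
As~$X$ is connected by these rewritings and closed under them, it is a class of that permutree congruence.
In~\cite[Rem.~3.20]{BNP25}, the fact that every separating tree occurs in a permutree congruence comes after the classification of these trees.
Here it comes first, and one could already conclude by quoting~\cite{PP18}.
We give a direct argument instead.
\end{remark}

\subsection{Absence of cycles}
\label{subsec:trees}

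We now compare the two orders in which two children can precede their parent.

\begin{lemma}
\label{lem:twoChildren}
Suppose that~$j$ has two distinct children~$p$ and~$q$ in~$H$. Then
\begin{enumerate}[(a)]
\item $j$ is a down wall and is between~$p$ and~$q$,
\item if~$i \to k$ is an edge of~$H$ and~$j$ is between~$i$ and~$k$, then~$j \prec k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a)
The nodes~$p$ and~$q$ are incomparable and~$\{p,q,j\}$ is convex, so~$X$ contains two words~$v\,pqj\,w$ and~$v\,qpj\,w$ by Lemma~\ref{lem:extensions}\,(b,\,c).
By Lemma~\ref{lem:walls}, some~$\ell$ between~$p$ and~$q$ is an up wall in~$v$ or a down wall in~$jw$.
If~$\ell \ne j$, then~$\ell$ is between~$j$ and one of~$p, q$, say~$q$.
The same wall~$\ell$ then contracts the swap of~$q$ and~$j$ in~$v\,pqj\,w$, which contradicts~$q \to j$.
Hence~$\ell = j$, and it is a down wall.

(b)
Otherwise, $j$ is below neither~$i$ nor~$k$, so~$X$ contains a word~$v\,ik\,w$ with~$j$ in~$w$ by Lemma~\ref{lem:extensions}\,(c).
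The down wall~$j$ contracts the swap of~$i$ and~$k$, which contradicts~$i \to k$.
\end{proof}

\begin{proposition}
\label{prop:noCycle}
The graph~$H$ has no cycle.
\end{proposition}

\begin{proof}
Let~$j$ be $\preccurlyeq$-maximal among the nodes of a cycle.
Its two neighbors on the cycle are children of~$j$, so~$j$ is between them.
The rest of the cycle joins these neighbors while avoiding~$j$, so it contains an edge~$i \to k$ with~$j$ between~$i$ and~$k$.
Then~$j \prec k$, against the choice of~$j$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Separating trees}
\label{subsec:separating}

Deleting a node from a tree with oriented edges leaves one component for each parent and one for each child.
These are the \defn{ancestor subtrees} and the \defn{descendant subtrees} of the node.

\begin{definition}[{\cite[Def.~3.1]{BNP25}}]
A \defn{separating tree} is an oriented tree on~$[n]$ in which any two ancestor subtrees of a node~$j$, and likewise any two of its descendant subtrees, lie on opposite sides of~$j$: one consists of smaller values and the other of larger values.
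In particular, no node has three parents or three children.
\end{definition}

\begin{corollary}[{\cite[Prop.~3.12]{BNP25}}]
\label{coro:separating}
The tree~$H$ is a separating tree.
\end{corollary}

\begin{proof}
Let~$j$ have at least two children.
All nodes~$k \succ j$ lie in ancestor subtrees of~$j$.
By Lemma~\ref{lem:twoChildren}\,(b), no edge of a descendant subtree of~$j$ has~$j$ between its endpoints, so each descendant subtree lies on one side of~$j$.
Any two lie on opposite sides by Lemma~\ref{lem:twoChildren}\,(a).
For ancestor subtrees, reverse all words and exchange~$U$ with~$D$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Schr\"oder separating trees and faces of simple quotientopes}
\label{sec:faces}

We keep a simple essential congruence~$\equiv$.
We recall the trees introduced in~\cite[Sect.~4]{BNP25} (Section~\ref{subsec:Schroder}) and show that they label the cones of~$\Fan$, hence the faces of~$\Quot$ (Section~\ref{subsec:faces}).

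\subsection{Schr\"oder separating trees}
\label{subsec:Schroder}

Let~$S$ be an oriented tree whose nodes are the blocks of a partition of~$[n]$.
We write~$S(j)$ for the node containing~$j$, and~$\preccurlyeq_S$ for the order on the nodes generated by the edges, whose Hasse diagram is~$S$.
We identify a set of nodes with the set of integers that they contain, and write~$L < R$ when~$\max L < \min R$.

\begin{definition}
The tree~$S$ is a \defn{Schr\"oder separating tree} if any two ancestor subtrees of a node~$J$, and likewise any two of its descendant subtrees, lie on opposite sides of some~$j \in J$.
\end{definition}

When all nodes are singletons, this is a separating tree.
The next lemma gathers the path lemmas of~\cite{BNP25} in the form that we need.

\begin{lemma}
\label{lem:paths}
Let~$S$ be a Schr\"oder separating tree.
\begin{enumerate}[(a)]
\item If~$Y$ is a connected set of nodes and~$j \notin Y$ is between two integers of~$Y$, then the path joining~$S(j)$ to~$Y$ is directed, one way or the other.
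\item Let~$L < R$ be ancestor (resp.~descendant) subtrees of a node~$J$, with no other such subtree between them. If~$L < j < R$, then~$S(j) \preccurlyeq_S J$ (resp.~$S(j) \succcurlyeq_S J$).
\end{enumerate}
\end{lemma}

\begin{proof}
(a)
If the path changes direction at a node~$N$, then~$j$ and~$Y$ lie in two ancestor subtrees or in two descendant subtrees of~$N$. No integer can separate these.

(b)
In the case of ancestor subtrees, $j$ lies in~$J$ or in a descendant subtree of~$J$.
In the latter situation, the path from~$S(j)$ to~$J$ ends with an edge pointing to~$J$, and it is directed by~(a) applied to~$L \cup J \cup R$.
The other case is symmetric.
\end{proof}

\begin{definition}
\label{def:admissible}
Let~$S$ be a Schr\"oder separating tree.
\begin{itemize}
\item Take equal or adjacent nodes~$I, K$ and integers~$i < k$ with~$i \in I$, $k \in K$ and~${]i,k[}$ disjoint from~$I \cup K$. They define a \defn{mandatory arc}~$(i,k,A,B)$, where~$j \in {]i,k[}$ belongs to~$A$ if the path joining~$S(j)$ to~$\{I,K\}$ is directed towards~$\{I,K\}$, and to~$B$ if it is directed away from it. This makes sense by Lemma~\ref{lem:paths}\,(a).
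\item Two ancestor (resp.~descendant) subtrees~$L < R$ of the same node define the \defn{forbidden arc}~$u(\max L, \min R)$ (resp.~$d(\max L, \min R)$).
\end{itemize}
The tree~$S$ is \defn{$\equiv$-admissible} if~$\equiv$ contracts all its forbidden arcs and none of its mandatory arcs.
\end{definition}

Mandatory arcs can be read on linear extensions:
\begin{equation}
\label{eq:mandatory}
\parbox{.85\textwidth}{in any linear extension of~$S$ where~$I$ and~$K$ are equal or consecutive, the integers of~$A$ come before~$I$ and~$K$, and those of~$B$ come after.}
\tag{$\dagger$}
\end{equation}

\subsection{Faces of simple quotientopes}
\label{subsec:faces}

Let~$\Cone(S)$ be the cone of vectors of~$\R^n$ that are constant on each node of~$S$ and weakly increasing along its edges.
By Theorem~\ref{thm:main}, a maximal cone of~$\Fan$ is a simplicial cone~$\Cone(H)$, with one inequality for each edge of a tree~$H$.
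Its faces are thus the cones~$\Cone(S)$, where~$S$ is a \defn{contraction} of~$H$, obtained by merging the endpoints of some edges.
These contractions are the Hasse diagrams of the $\equiv$-preposets of~\cite{BNP25}.

\begin{proposition}
\label{prop:contraction}
Any contraction~$S$ of the Hasse diagram~$H$ of a $\equiv$-poset is a $\equiv$-admissible Schr\"oder separating tree.
\end{proposition}

\begin{proof}
By symmetry, we only treat ancestor subtrees and forbidden up arcs.

\emph{Separation.}
Let~$L$ and~$R$ be two ancestor subtrees of a node~$J$ of~$S$.
The path from~$L$ to~$R$ in~$H$ enters~$J$ against the orientation and leaves~$J$ along it, so it has two outgoing edges at some~$j \in J$.
Then~$L$ and~$R$ lie in distinct ancestor subtrees of~$j$ in~$H$, hence on opposite sides of~$j$ by Corollary~\ref{coro:separating}.

\emph{Mandatory arcs.}
Consider the arc~$(i,k,A,B)$ given by~$i \in I$ and~$k \in K$.
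Merging~$I$ and~$K$ does not change it, so we may assume that~$I = K$.
As~$I$ is connected in~$H$ and avoids~${]i,k[}$, it contains an edge of~$H$ with endpoints~$i' \le i$ and~$k' \ge k$.
Take a linear extension of~$S$, and replace each node by a linear extension of the corresponding subtree of~$H$, making~$i'$ and~$k'$ adjacent by Lemma~\ref{lem:extensions}\,(c).
This gives a linear extension of~$H$ in which the swap of~$i'$ and~$k'$ is not contracted.
By~\eqref{eq:mandatory}, $(i,k,A,B)$ is a subarc of the arc of this swap, so it is not contracted either.

\emph{Forbidden arcs.}
Let~$L < R$ be ancestor subtrees of a node~$J$, and set~$M := \max L$ and~$m := \min R$.
Passing to a subarc, we may assume that no other ancestor subtree of~$J$ lies between~$L$ and~$R$.
The nodes~$S(M)$ and~$S(m)$ are incomparable, and neither is below~$J$.
Hence~$M$ and~$m$ are incomparable in~$H$, and by Lemma~\ref{lem:paths}\,(b), no integer of~${]M,m[}$ is above~$M$ or~$m$ in~$H$.
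By Lemma~\ref{lem:extensions}\,(c), $H$ has a linear extension~$v\,Mm\,w$ with~${]M,m[}$ contained in~$v$.
The swap of~$M$ and~$m$ is contracted, and its arc is~$u(M,m)$.
\end{proof}

For the converse, we extend~\cite[Lem.~3.15]{BNP25} from singletons to arbitrary nodes.
This spares us from splitting the nodes one at a time.

\begin{lemma}
\label{lem:uniqueness}
Two $\equiv$-admissible Schr\"oder separating trees~$S$ and~$S'$ with the same nodes and a common linear extension are equal.
\end{lemma}

\begin{proof}
We claim that two consecutive nodes~$I, K$ of a common linear extension~$\omega$ are incomparable in~$S$ if and only if they are incomparable in~$S'$.
By Lemma~\ref{lem:extensions}\,(a,\,b), it follows that~$S$ and~$S'$ have the same linear extensions, so that~$S = S'$.

If the claim fails, we may assume that~$I \to K$ in~$S$, while~$I$ and~$K$ are incomparable in~$S'$.
Let~$J$ be the last node at which the path from~$I$ to~$K$ in~$S'$ changes direction.
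Assume that both edges of the path at~$J$ are outgoing, the other case being symmetric.
Then~$J \prec_{S'} K$, so~$J$ comes before~$I$ and~$K$ in~$\omega$.
Moreover, $I$ and~$K$ lie in distinct ancestor subtrees of~$J$.
Apply Lemma~\ref{lem:paths}\,(b) to the leftmost of these two subtrees and the next ancestor subtree of~$J$.
We obtain a forbidden arc~$u(M,m)$ of~$S'$ such that one of~$I, K$ is contained in~$\{1, \dots, M\}$, the other is contained in~$\{m, \dots, n\}$, and all integers of~${]M,m[}$ come before~$I$ and~$K$ in~$\omega$.
By~\eqref{eq:mandatory}, this contracted arc is a subarc of the mandatory arc of~$S$ given by the edge~$I \to K$, a contradiction.
\end{proof}

\begin{theorem}[{\cite[Props.~3.16 \&~4.19]{BNP25}}]
\label{thm:faces}
For a simple essential congruence~$\equiv$, the contractions of the Hasse diagrams of the $\equiv$-posets are exactly the $\equiv$-admissible Schr\"oder separating trees.
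These trees thus label the nonempty faces of~$\Quot$, and the $\equiv$-admissible separating trees label its vertices.
\end{theorem}

\begin{proof}
One inclusion is Proposition~\ref{prop:contraction}.
Conversely, let~$S$ be $\equiv$-admissible and let~$\omega$ be a linear extension of~$S$.
Writing each node of~$\omega$ in increasing order gives a permutation~$\sigma$.
Let~$H$ be the Hasse diagram of the poset of its class.
Two successive integers of a node of~$S$ are adjacent in~$\sigma$, and the arc of their swap is mandatory by~\eqref{eq:mandatory}, so they form an edge of~$H$.
Contracting all these edges gives a tree~$S'$ with the same nodes as~$S$, and with~$\omega$ as a linear extension.
It is a $\equiv$-admissible Schr\"oder separating tree by Proposition~\ref{prop:contraction}, so~$S = S'$ by Lemma~\ref{lem:uniqueness}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
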